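\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noline,ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathcal{E}}
\newcommand{\SAW}{\mathsf{SAW}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\ratio}{\mathtt{ratio}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Spatial mixing and approximate counting for the Potts model\\ by a single-vertex recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yin and Zhang proved that the anti-ferromagnetic Potts model has strong spatial mixing on any family of graphs in which a certain degree-weighted count of self-avoiding walks decays exponentially, and that it has an FPTAS if the family is also locally sparse. We give a short proof of both theorems. It consists of a closed-form recursion for ratios of marginal probabilities at one vertex, and one derivative estimate valid at all degrees. It uses no blocks and no linear programs.

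The proof also gives more. Local sparsity is not needed, and the weights of low-degree vertices can be halved. For $q$ states and activity $0\le\beta<1$, this yields (1) an FPTAS on graphs of maximum degree $\Delta$ when $q>(1-\beta)(2\Delta-1)$, and (2) an FPTAS and an efficient sampler on $\mathcal{G}(n,d/n)$ when $q\ge(2+\eta)(1-\beta)d$ and $d$ is large.
\end{abstract}

\section{Introduction}

The Potts model is a basic spin system with more than two states. Given an integer $q$, an \emph{activity} $\beta\ge0$ and a graph $G=(V,E)$, it gives each \emph{configuration} $\pi\in[q]^V$ the weight $w_\beta(\pi)=\beta^{\mon(\pi)}$, where $\mon(\pi)$ counts monochromatic edges. The total weight $Z_\beta$ is the \emph{partition function}, and $\mu_\beta=w_\beta/Z_\beta$ is the \emph{Gibbs measure}. We consider the \emph{anti-ferromagnetic} range $0\le\beta<1$. At $\beta=0$ the partition function counts proper $q$-colorings.

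Weitz~\cite{Wei06} turned the decay of correlation in a two-spin system into a deterministic fully polynomial-time approximation scheme (FPTAS) for its partition function. Gamarnik and Katz~\cite{GK07} and Lu and Yin~\cite{LuY13} developed this method for multi-spin systems. For colorings of graphs of maximum degree $\Delta$, the bound $q\ge2\Delta$ was later reached through zero-freeness~\cite{LSS19}, and $q\ge11\Delta/6$ through coupling independence~\cite{CFGZZ}. An FPTAS for $q\ge(2+\eta)\Delta$ is now known even when $q$ and $\Delta$ grow with the graph~\cite{YZ26}.

Here $q$ is fixed and degrees may be far larger than $q$. For some two-spin systems this situation is governed by the connective constant, the growth rate of the number of self-avoiding walks~\cite{SSY13}. For the Potts model, Yin and Zhang~\cite{YZ15} weighted each walk by the degrees along it. Let $\SAW(v,\ell)$ be the set of self-avoiding walks of length $\ell$ from $v$, and for $\delta:\mathbb{N}\to\mathbb{R}^+$ put
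\[
\err_\delta(v,\ell)=\sum_{(v,v_1,\dots,v_\ell)\in\SAW(v,\ell)}\ \prod_{i=1}^{\ell}\delta(\deg_G v_i).
\]
They call $\delta$ a \emph{contraction function} for a family of graphs if this sum decays exponentially in $\ell$, up to a factor polynomial in $\abs{V}$. Their two main theorems concern the function
\begin{equation}\label{eq:delta}
\delta_\beta(d)=
\begin{cases}
\frac{2(1-\beta)}{q-1-(1-\beta)d}&\text{if }d\le\frac{q-1}{1-\beta}-2,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
If $\delta_\beta$ is a contraction function, and the graphs are $q$-colorable in case $\beta=0$, then strong spatial mixing holds. If the family is also \emph{locally sparse}, meaning that the clusters of high-degree vertices along any path of length $\ell$ have total size $O(\ell+\log\abs V)$, then there is an FPTAS. The proof recurses on the joint distributions of these clusters, called permissive blocks, following~\cite{Yin14}.

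The closest later work is by Li and Yang~\cite{LY26a}. Their algorithm keeps a polytope containing each marginal distribution, updates it by linear-fractional programming, and bounds its diameter in the Hilbert metric. They treat positive interactions under a condition on the connective constant. By combining polytopes with permissive blocks they also remove the factor $2$ of~\eqref{eq:delta} for colorings of $\mathcal G(n,d/n)$, and obtain an FPTAS there for $q\ge(2+\eta)d$.

\subsection{Contributions}

We prove both main theorems of~\cite{YZ15} without blocks or polytopes. Our weight function is
\begin{equation}\label{eq:kappa}
\kappa_\beta(d)=\frac{1-\beta}{\max\{1,\;q-(1-\beta)d\}}.
\end{equation}
We have $\kappa_\beta\le\delta_\beta/2$ in the first case of~\eqref{eq:delta}, and $\kappa_\beta\le1=\delta_\beta$ in the second. So $\kappa_\beta$ is a contraction function whenever $\delta_\beta$ is, and the next two theorems contain those of~\cite{YZ15}.

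\begin{theorem}[Main theorem: strong spatial mixing]\label{thm:ssm}
Fix an integer $q\ge3$ and $0\le\beta<1$. Suppose that $\kappa_\beta$ is a contraction function for a family $\mathcal G$ of finite graphs, all of them $q$-colorable if $\beta=0$. Then the Potts model with these parameters has strong spatial mixing on $\mathcal G$.
\end{theorem}

\begin{theorem}[Main theorem: approximate counting]\label{thm:fptas}
Under the hypotheses of Theorem~\ref{thm:ssm}, the partition function $Z_\beta$ has an FPTAS on $\mathcal G$. There is also an algorithm that samples within total variation distance $\eps$ of $\mu_\beta$ in time polynomial in $\abs V$ and $\log(1/\eps)$.
\end{theorem}

\begin{remark*}
Theorem~\ref{thm:fptas} does not assume local sparsity. For maximum degree $\Delta\ge2$ we have $\abs{\SAW(v,\ell)}\le\Delta(\Delta-1)^{\ell-1}$, so both theorems apply when $q>(1-\beta)(2\Delta-1)$. The bound in~\cite{YZ15} is $q>3(1-\beta)\Delta+1$. At $\beta=0$ we recover the bound $q\ge2\Delta$ of~\cite{LSS19}.
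\end{remark*}

\begin{remark*}
In~\cite{YZ15}, caterpillars are used to argue that $1/(q-d-1)$ is the best weight one could hope for at $\beta=0$. This does not conflict with~\eqref{eq:kappa} once bristles and degrees are distinguished. If every spine vertex has $k$ bristles, fixed to the same $k$ distinct colors, then correlations decay at rate $1/(q-k-1)$. The spine has degree $d=k+2$, so this rate is $1/(q-d+1)$.
\end{remark*}

The application to random graphs also becomes short.

\begin{theorem}\label{thm:random}
For every $\eta>0$ there is a $d_0$ with the following property. Fix $d\ge d_0$, $0\le\beta<1$ and an integer $q\ge3$ with $q\ge(2+\eta)(1-\beta)d$. Then the conclusions of Theorems~\ref{thm:ssm} and~\ref{thm:fptas} hold for $G\sim\mathcal G(n,d/n)$ with probability $1-o(1)$.
\end{theorem}

Taking $\eta=1$ covers the range $q>3(1-\beta)d+4$ of~\cite{YZ15}. For colorings, the FPTAS in Theorem~\ref{thm:random} is the result of~\cite{LY26a}, and Markov chains are known to sample with fewer colors~\cite{EHSV18,LY26b}.

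\subsection{Techniques}

Write $\lambda=1-\beta$. We start from a known identity, which expresses the ratio of two marginal probabilities at a vertex as a product of factors $(1-\lambda p_y)/(1-\lambda p_x)$, one for each neighbor. It comes from recoloring the incident edges one at a time, as in~\cite{Wei06,GMP05}, and it appears in~\cite{NT07,LSS19,LY26a}. As in~\cite{LY26a}, we measure errors in the logarithms of pairwise ratios. As in~\cite{YZ15}, we truncate estimates at an a priori bound. Two further observations make the proof short.

The first concerns how to evaluate a factor. If $p_x$ and $p_y$ are estimated separately, their errors add. This costs a factor $2$, which is too much at a vertex of high degree. Instead, name the colors so that $p_y\le p_x$, and write
\[
\frac{1-\lambda p_y}{1-\lambda p_x}=1+\frac{\lambda(1-t)}{D},
\qquad t=\frac{p_y}{p_x},\qquad D=\frac1{p_x}-\lambda .
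\]
Relative errors in $t$ and $D$ now enter with weights $t$ and $1-t$, which sum to one. This gives the coefficient $\kappa_\beta(d)$ at every degree. It does so even if the estimated ratios come from no probability vector, so no linear program is needed to keep them consistent.

The second concerns $\beta=0$, where the recursion could meet infeasible instances. We use the standard device of softening the constraint, and run the algorithm at an exponentially small positive activity. The contraction coefficients can only improve. The initial error is the \emph{logarithm} of an exponentially large number, so a recursion of logarithmic depth still removes it.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices, $\lambda=1-\beta$, and logarithms are natural. Running times count bit operations when $\beta$ is rational, and arithmetic operations otherwise.

\paragraph{Spatial mixing and contraction functions.}
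We use the definitions of~\cite{YZ15}. A \emph{boundary condition} $\sigma\in[q]^\Lambda$ on $\Lambda\subseteq V$ is \emph{feasible} if it has an extension of positive weight. We then write $\mu_\beta^\sigma$ for $\mu_\beta$ conditioned on $\sigma$.

\begin{definition}[strong spatial mixing]
The model has \emph{strong spatial mixing} on $\mathcal G$ if there are constants $C'>0$ and $0<\gamma<1$ such that
\[
\abs{\mu_\beta^\sigma(\pi(v)=x)-\mu_\beta^\tau(\pi(v)=x)}\le n^{C'}\gamma^{\,\mathrm{dist}_G(v,S)}
\]
for every $G\in\mathcal G$, every vertex $v$ and color $x$, and all feasible $\sigma,\tau$ on a common set $\Lambda$. Here $S=\{u\in\Lambda:\sigma(u)\ne\tau(u)\}$.
\end{definition}

\begin{definition}[contraction function]\label{def:contraction}
A function $\delta$ is a \emph{contraction function} for $\mathcal G$ if there are constants $C>0$ and $0<\gamma<1$ such that $\err_\delta(v,\ell)\le n^C\gamma^\ell$ for all $G\in\mathcal G$, $v\in V$ and $\ell\ge1$.
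\end{definition}

The inequality also holds for $\ell=0$, since $\err_\delta(v,0)=1$.

\paragraph{Instances.}
It is convenient to replace each edge to a fixed vertex by a \emph{stub}, a half-edge that carries a color. An \emph{instance} $\Omega$ on $G$ consists of a set $U\subseteq V$ and a number $k_u(x)\ge0$ of stubs of each color $x$ at each $u\in U$, such that
\[
\deg_\Omega u:=\deg_{G[U]}u+\sum_x k_u(x)\le\deg_G u .
\]
A configuration $\pi\in[q]^U$ has weight $\beta^{\mon(\pi)+\sum_u k_u(\pi(u))}$, and $Z(\Omega)$ is the total weight. We use instances only at positive activity, so all their marginal probabilities are positive. The measure $\mu_\beta^\sigma$ on $V\setminus\Lambda$ is the Gibbs measure of the instance with $U=V\setminus\Lambda$ in which $k_u(x)$ counts the neighbors of $u$ that $\sigma$ colors $x$.

\paragraph{Ratio tables.}
A \emph{table} is a positive $q\times q$ matrix $r$ with $r_{xy}r_{yx}=1$ for all $x,y$. In particular $r_{xx}=1$. The distance between two tables is
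\[
\rho(r,r')=\max_{x,y}\abs{\log r_{xy}-\log r'_{xy}}.
\]
If $p$ is the marginal distribution of $v$ in $\Omega$, the \emph{true table} $R(\Omega,v)$ has entries $p_y/p_x$ in position $xy$. Its row $x$ sums to $1/p_x$.

\section{Recursion}

In this section $0<\beta<1$. Let $\Omega$ be an instance, let $v\in U$, and let $p$ be the marginal distribution of $v$. The first two lemmas are standard.

\begin{lemma}\label{lem:apriori}
With $d=\deg_\Omega v$, we have $1/p_x\ge q-\lambda d$ and $p_y/p_x\le\beta^{-d}$ for all colors $x,y$.
\end{lemma}

\begin{proof}
Condition on the colors of all other vertices. Let $n_z$ count the neighbors and stubs of color $z$ at $v$, so that $\sum_z n_z=d$. Color $x$ has conditional probability $P_x=\beta^{n_x}/\sum_z\beta^{n_z}$. Bernoulli's inequality gives $\sum_z\beta^{n_z}\ge\sum_z(1-\lambda n_z)=q-\lambda d$. Hence $(q-\lambda d)P_x\le1$, and clearly $\beta^dP_y\le P_x$. Average both inequalities over the conditioning.
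\end{proof}

Let $v_1,\dots,v_m$ be the neighbors of $v$ in $G[U]$, listed in a fixed order, and let $x\ne y$ be colors. Form $\Omega_i^{xy}$ by deleting $v$, adding a stub of color $y$ to each of $v_1,\dots,v_{i-1}$, and adding a stub of color $x$ to each of $v_{i+1},\dots,v_m$. This is an instance, and in it $v_i$ has degree at most $\deg_G v_i-1$. Let $p^i$ be the marginal distribution of $v_i$ in $\Omega_i^{xy}$.

\begin{lemma}\label{lem:identity}
In this notation,
\[
\frac{p_y}{p_x}=\beta^{k_v(y)-k_v(x)}\prod_{i=1}^m\frac{1-\lambda p^i_y}{1-\lambda p^i_x}.
\]
\end{lemma}

\begin{proof}
For $0\le i\le m$, let $Y_i$ be the partition function after deleting $v$ and adding stubs of color $y$ to $v_1,\dots,v_i$ and stubs of color $x$ to $v_{i+1},\dots,v_m$. Then $p_y/p_x=\beta^{k_v(y)-k_v(x)}Y_m/Y_0$. Adding a stub of color $z$ at $v_i$ multiplies $Z(\Omega_i^{xy})$ by $1-\lambda p_z^i$. So $Y_i/Y_{i-1}=(1-\lambda p^i_y)/(1-\lambda p^i_x)$, and the product telescopes.
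\end{proof}

We now extend the factors in this product to arbitrary tables. For an integer $d\ge1$, colors $x\neq y$ and a table $r$, define
\begin{equation}\label{eq:phi}
D_x=\max\Big\{q-\lambda d,\ \beta+\sum_{z\ne x}r_{xz}\Big\},
\qquad
\Phi^d_{xy}(r)=
\begin{cases}
1+\lambda(1-r_{xy})/D_x&\text{if }r_{xy}\le1,\\
1/\Phi^d_{yx}(r)&\text{if }r_{xy}>1.
\end{cases}
\end{equation}
If $r_{xy}=1$ then $\Phi^d_{xy}(r)=\Phi^d_{yx}(r)=1$. Thus $\Phi^d_{xy}\Phi^d_{yx}=1$ on all tables. The next lemma is the core of the paper.

\begin{lemma}\label{lem:key}
\begin{enumerate}
\item[(a)] If $\deg_\Omega v\le d-1$, then $\Phi^d_{xy}(R(\Omega,v))=(1-\lambda p_y)/(1-\lambda p_x)$.
\item[(b)] For all tables $r,r'$, we have $\abs{\log\Phi^d_{xy}(r)-\log\Phi^d_{xy}(r')}\le\kappa_\beta(d)\,\rho(r,r')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Exchanging $x$ and $y$ inverts both sides, so assume $p_y\le p_x$. The second term in the maximum defining $D_x$ equals $1/p_x-\lambda$, which is at least $q-\lambda d$ by Lemma~\ref{lem:apriori}. Hence $D_x=(1-\lambda p_x)/p_x$ and $\Phi^d_{xy}=1+\lambda(p_x-p_y)/(1-\lambda p_x)$, as required.

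(b) Put $\rho=\rho(r,r')$. Join the two tables by the tables $r(s)$ with entries $r_{ab}^{1-s}(r'_{ab})^{s}$, for $0\le s\le1$. It suffices to show that $\log\Phi^d_{xy}(r(s))$ is Lipschitz in $s$ with constant $\kappa_\beta(d)\rho$. The entry $t=r_{xy}(s)$ is monotone in $s$, so $[0,1]$ splits into at most two closed intervals, on each of which $t\le1$ throughout or $t\ge1$ throughout. Since $\Phi^d_{xy}=1/\Phi^d_{yx}$, we need only treat an interval with $t\le1$.

There $\Phi=1+\lambda(1-t)/D$, where $D=D_x$ is continuous and piecewise smooth in $s$. The derivative of each entry of $r(s)$ is at most $\rho$ times that entry in absolute value. So $\abs{\dot t}\le\rho t$ and $|\dot D|\le\rho D$, and
\[
\Big|\frac{\mathrm d}{\mathrm ds}\log\Phi\Big|
=\frac{\big|\lambda\dot t+\lambda(1-t)\dot D/D\big|}{D+\lambda(1-t)}
\le\frac{\lambda t\rho+\lambda(1-t)\rho}{D+\lambda(1-t)}
=\frac{\lambda\rho}{D+\lambda(1-t)} .
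\]
The last denominator is at least $D\ge q-\lambda d$. As $D\ge\beta+t$, it is also at least $\beta+t+\lambda(1-t)=1+\beta t\ge1$. The derivative is therefore at most $\kappa_\beta(d)\rho$ in absolute value.
\end{proof}

\section{Strong Spatial Mixing}

For $0<\beta<1$, the following procedure estimates the true table $R(\Omega,v)$.

\medskip
\begin{algorithm}[H]
\caption{$\ratio(\Omega,v,L)$}
If $L=0$, return the all-ones table\;
For every pair of colors $x<y$, set
$\displaystyle\hat r_{xy}\gets\beta^{k_v(y)-k_v(x)}\prod_{i=1}^m\Phi^{\deg_G v_i}_{xy}\big(\ratio(\Omega_i^{xy},v_i,L-1)\big)$\;
Set $\hat r_{yx}\gets1/\hat r_{xy}$ for $x<y$, set $\hat r_{xx}\gets1$ for all $x$, and return $\hat r$\;
\end{algorithm}
\medskip

\noindent From the output we estimate $p_x$ by $\hat p_x=1/\sum_y\hat r_{xy}$.

\begin{lemma}\label{lem:error}
The output satisfies $\rho(\hat r,R(\Omega,v))\le n\log(1/\beta)\,\err_{\kappa_\beta}(v,L)$.
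\end{lemma}

\begin{proof}
Let $\err^U(v,L)$ be the part of the sum $\err_{\kappa_\beta}(v,L)$ that comes from walks inside $U$, with degrees still taken in $G$. We prove the bound with $\err^U$ in place of $\err_{\kappa_\beta}$, by induction on $L$. For $L=0$ it follows from Lemma~\ref{lem:apriori}.

Let $L\ge1$ and $x<y$. By Lemmas~\ref{lem:identity} and~\ref{lem:key}(a), line~2 would produce exactly $p_y/p_x$ if the recursive calls returned true tables. So Lemma~\ref{lem:key}(b) and the induction hypothesis give
\[
\abs{\log\hat r_{xy}-\log\frac{p_y}{p_x}}
\le n\log(1/\beta)\sum_{i=1}^m\kappa_\beta(\deg_G v_i)\,\err^{U\setminus\{v\}}(v_i,L-1)
=n\log(1/\beta)\,\err^U(v,L).
\]
The entry $yx$ has the same error.
\end{proof}

For the rest of this section and the next, $\beta\in[0,1)$ and $\mathcal G$ satisfy the hypotheses of Theorem~\ref{thm:ssm}, and $C,\gamma$ are the constants of Definition~\ref{def:contraction} for $\kappa_\beta$.

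\begin{corollary}\label{cor:error}
Let $0<b<1$ and $b\ge\beta$, and run the procedure at activity $b$ on an instance on $G\in\mathcal G$. If $p$ is the marginal distribution of $v$ at activity $b$, then for every color $x$,
\[
\abs{\log\hat p_x-\log p_x}\le n^{C+1}\gamma^L\log(1/b).
\]
\end{corollary}

\begin{proof}
By~\eqref{eq:kappa} we have $\kappa_b\le\kappa_\beta$, so Lemma~\ref{lem:error} gives this bound for each entry of $\hat r$. A bound on the logarithmic error of positive terms also holds for their sum.
\end{proof}

\subsection{The $\beta>0$ case}

\begin{proof}[Proof of Theorem~\ref{thm:ssm} when $\beta>0$]
Let $\ell=\mathrm{dist}_G(v,S)$. The claim is trivial if $\ell=0$. The two marginals are equal if $v\in\Lambda\setminus S$ or $\ell=\infty$. So assume $v\notin\Lambda$ and $1\le\ell<n$.

The instances defined by $\sigma$ and $\tau$ have the same vertex set, and the same stubs at all vertices within distance $\ell-2$ of $v$. A call with parameter $L$ reads stubs only within distance $L-1$ of $v$. Hence for $L=\ell-1$ the procedure returns the same table on both instances. Apply Corollary~\ref{cor:error} to each, and use $\abs{a-a'}\le\abs{\log a-\log a'}$ for $a,a'\in(0,1]$. For every $b\in(0,1)$ with $b\ge\beta$ we get
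\begin{equation}\label{eq:ssm}
\abs{\mu_b^\sigma(\pi(v)=x)-\mu_b^\tau(\pi(v)=x)}\le2n^{C+1}\gamma^{\ell-1}\log(1/b).
\end{equation}
Take $b=\beta$. Since $n\ge2$, the constant factor can be absorbed into the power of $n$.
\end{proof}

\subsection{The $\beta=0$ case}

Write $Z_b^\sigma$ for the total weight at activity $b$ of the extensions of $\sigma$ to $V$.

\begin{lemma}\label{lem:soft}
Let $\sigma$ be a boundary condition, possibly empty, that extends to a proper coloring. Let $b=\theta q^{-n}$ with $0<\theta\le1$. Then $Z_0^\sigma\le Z_b^\sigma\le(1+\theta)Z_0^\sigma$, and $\mu_b^\sigma$ is within total variation distance $\theta$ of $\mu_0^\sigma$.
\end{lemma}

\begin{proof}
The proper extensions have total weight $Z_0^\sigma\ge1$, and the others have total weight at most $q^nb=\theta$. This gives the inequalities. It also shows that $\mu_0^\sigma$ is $\mu_b^\sigma$ conditioned on an event of probability at least $1-\theta$.
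\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ssm} when $\beta=0$]
As before, assume $v\notin\Lambda$ and $1\le\ell<n$. The derivation of~\eqref{eq:ssm} used only $b>0$, so we may take $b=(\gamma/q)^n$. By Lemma~\ref{lem:soft} with $\theta=\gamma^n$, the two marginals at activity $0$ differ by at most
\[
2n^{C+2}\gamma^{\ell-1}\log(q/\gamma)+2\gamma^n\le n^{C'}\gamma^\ell
\]
for a suitable constant $C'$.
\end{proof}

\section{Approximate Counting and Sampling}

\subsection{Estimating the marginals}

\begin{lemma}\label{lem:time}
Let $b$ be as in Corollary~\ref{cor:error}, with bit length $\abs b$, and let $0<\xi<1$. For any instance on $G\in\mathcal G$, any marginal probability at activity $b$ can be computed to within a factor $e^{\pm\xi}$ in time polynomial in $n$, $\abs b$ and $1/\xi$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:error}, some $L=O(\log(n\abs b/\xi))$ gives the required accuracy. A call at depth $j$ of the recursion is determined by a walk in $\SAW(v,j)$ and $j$ pairs of colors. Since $\kappa_\beta\ge\lambda/q$, we have
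\[
\abs{\SAW(v,j)}\le(q/\lambda)^j\,\err_{\kappa_\beta}(v,j)\le n^C(q/\lambda)^j .
\]
So the number of calls is $N\le(L+1)n^C(q^3/\lambda)^L$, which is polynomial. Each call does polynomially many operations of its own.

The numbers stay short in exact rational arithmetic. Evaluating~\eqref{eq:phi} takes $O(q)$ operations, and bit lengths add under products. Thus, if $s$ is the largest bit length in the output of a call and $s_1,s_2,\dots$ are those of its recursive calls, then $s\le c\,(s_0+\sum_{i\ge1}s_i)$. Here $s_0=n(\abs b+\log n)$, and $c$ depends only on $q$. By induction $s\le c^{L+1}Ns_0$, which is polynomial.
\end{proof}

\subsection{The counting and sampling algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
Let $V=\{u_1,\dots,u_n\}$. We may assume that $\eps<1$ is a power of $1/2$.

\emph{Counting.} Take $b=\beta$ if $\beta>0$, and $b=(\eps/4)q^{-n}$ if $\beta=0$. By Lemma~\ref{lem:soft}, $Z_b$ is within a factor $e^{\pm\eps/4}$ of $Z_\beta$. Let $a_i$ be the probability under $\mu_b$ that $u_i$ has color $1$, given that $u_1,\dots,u_{i-1}$ do. The all-ones configuration has weight $b^{\abs E}>0$, so
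\[
Z_b=b^{\abs E}\Big/\prod_{i=1}^n a_i .
\]
Estimate each $a_i$ by Lemma~\ref{lem:time} with $\xi=\eps/(4n)$. This takes time polynomial in $n$ and $1/\eps$. The result is within a factor $e^{\pm\eps/2}$ of $Z_\beta$, and hence within a factor $1\pm\eps$.

\emph{Sampling.} We use the rejection method of Jerrum, Valiant and Vazirani~\cite{JVV86}. Take $b=\beta$ if $\beta>0$, and $b=q^{-n}$ if $\beta=0$. Then $w_\beta\le w_b$ and $Z_b\le2Z_\beta$. As above, compute $\hat Z$ within a factor $e^{\pm1}$ of $Z_b$.

Color $u_1,\dots,u_n$ in turn, each according to the normalized estimate of its conditional marginal from Lemma~\ref{lem:time} with $\xi=1/(2n)$. Normalizing at most doubles the logarithmic error. So we obtain a configuration $\pi$ with a known probability $\nu(\pi)$ that is within a factor $e^{\pm1}$ of $\mu_b(\pi)$. Accept $\pi$ with probability
\[
\frac{w_\beta(\pi)}{8\hat Z\nu(\pi)}\le\frac{e^2}{8}<1 .
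\]
An accepted configuration has distribution exactly $\mu_\beta$. Each trial takes time polynomial in $n$ and succeeds with probability $Z_\beta/(8\hat Z)\ge1/(16e)$. Thus $O(\log(1/\eps))$ trials suffice.
\end{proof}

\section{Random Graphs}

This section uses the Chernoff bound and two published results. The first is Finner's inequality~\cite{Fin92}: if $f_1,\dots,f_\ell\ge0$ are functions of independent random variables, and each variable occurs in at most two of the functions, then $\E\prod_if_i\le\prod_i(\E f_i^2)^{1/2}$. The second is a consequence of \L uczak's theorem~\cite{Luc91}: for every sufficiently large constant $d$, the chromatic number of $\mathcal G(n,d/n)$ is at most $d$ with probability $1-o(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
If $\beta=0$ then $q>d$, so $G$ is $q$-colorable with probability $1-o(1)$. It remains to check the contraction condition.

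Put $h=(1+\eta/2)d$ and $\gamma=(1+\eta/4)^{-1}$. For $j\le h$ we have $q-\lambda j\ge\lambda h$, so $\kappa_\beta(j)\le1/h$. For all $j$ we have $\kappa_\beta(j)\le1$. Fix distinct vertices $v,v_1,\dots,v_\ell$ and condition on their forming a path in this order. Then $\deg_G v_i$ is stochastically dominated by $2+\mathrm{Bin}(n,d/n)$. By the Chernoff bound, for $d\ge d_0(\eta)$,
\[
\E\,\kappa_\beta(\deg_G v_i)^2\le h^{-2}+e^{-\Omega_\eta(d)}\le(\gamma/d)^2 .
\]
The remaining edges are independent, and each affects at most two degrees. Finner's inequality therefore bounds the conditional expectation of $\prod_i\kappa_\beta(\deg_G v_i)$ by $(\gamma/d)^\ell$. Summing over paths,
\[
\E\,\err_{\kappa_\beta}(v,\ell)\le n^\ell(d/n)^\ell(\gamma/d)^\ell=\gamma^\ell .
\]
Apply Markov's inequality and a union bound over $v$ and $\ell<n$. With probability at least $1-1/n$, we have $\err_{\kappa_\beta}(v,\ell)\le n^3\gamma^\ell$ for all $v$ and $\ell$. Theorems~\ref{thm:ssm} and~\ref{thm:fptas} apply to the family of all graphs that satisfy this bound and are $q$-colorable if $\beta=0$.
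\end{proof}

\end{document}
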